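\documentclass[leqno,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{\it Example}
\newtheorem{rem}[thm]{\it Remark}
\numberwithin{equation}{section}
\newcommand{\du}{S\!\Join^b\!\!E}

\title{Almost symmetric duplications and pairs of gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of
D'Anna and Strazzanti describing the ideals $E$ of a numerical
semigroup $S$ for which the numerical duplication $\du$ is almost
symmetric. We test almost symmetry on pairs of gaps and show that one
of the two gaps can be taken odd. The two parities of the other gap
then give the two conditions of the theorem.
\end{abstract}

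\section*{Introduction}

This note is about the numerical duplication
$\du=\{2s:\ s\in S\}\cup\{2t+b:\ t\in E\}$, where $S$ is a numerical
semigroup, $E\subseteq S$ is an ideal and $b\in S$ is odd. D'Anna and
Strazzanti introduced it in \cite{DS} and determined when it is almost
symmetric in the sense of Barucci and Fr\"oberg \cite{BF}. Let $M$ and
$K$ be the maximal ideal and the standard canonical ideal of $S$, and
let $\widetilde E$ be the translate of $E$ having the same Frobenius
number as $S$. By \cite[Theorem 4.3]{DS} (Theorem 3.3 in the arXiv
version), $\du$ is almost symmetric exactly when
$K-(M-M)\subseteq\widetilde E\subseteq K$ and $K-\widetilde E$ is a
numerical semigroup. Our purpose is to give a simpler proof of this
result.

The earlier proofs known to us all describe the canonical ideal of the
duplication and check whether it sends the maximal ideal into itself.
In \cite{DS} necessity and sufficiency are proved by different
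arguments; sufficiency takes four parity cases and two auxiliary
lemmas. Strazzanti \cite[Theorem 3.7]{St} uses the same four cases to
treat relative ideals. Barucci, D'Anna and Strazzanti
\cite[Theorem 2.3 and Corollary 2.4]{BDS}, extending a result of Goto,
Matsuoka and Phuong on idealizations \cite[Proposition 6.1]{GMP}, prove
a ring-theoretic generalization by constructing a canonical ideal and
applying canonical duality. They state their criterion in terms of the
ring counterpart of $K-\widetilde E$, and we follow them in putting
this set at the centre.

We start instead from a criterion that can be found in Singhal's paper
\cite[Corollary 2.2.2]{Si}: a numerical semigroup $T$ with Frobenius
number $F$ is almost symmetric when, and only when, $u+v-F$ is never a
positive element of $T$ for $u,v\notin T$. Its advantage is that $u$
and $v$ play the same role. For $T=\du$, this symmetry and a shift by
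$b$ allow us to assume that $u$ is odd. The odd integers outside $T$
are the numbers $F-2x$ with $x\in K-\widetilde E$. Once $u$ is written
in this way, the criterion for $v$ even is the first condition of the
theorem, and the criterion for $v$ odd is the second. So both
implications are proved at once, and neither the canonical ideal of
$T$, nor the equality $K-(K-I)=I$, nor the auxiliary lemmas of
\cite{DS} are needed.

\medskip
Section 1 contains the definitions and two known lemmas, which we
reprove in a few lines, so that no result is used without proof. In
Section 2 we express the duplication and the two conditions through
$K-\widetilde E$. In Section 3 we prove the characterization (Theorem
\ref{main}) and then recover the formula for the type (Corollary
\ref{type}).

\section{Preliminaries}

For $A,B\subseteq\mathbb Z$ we write $A+B=\{x+y:\ x\in A,\ y\in B\}$
and $A-B=\{z\in\mathbb Z:\ z+B\subseteq A\}$, and we put
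$f(A)=\max(\mathbb Z\setminus A)$ when this maximum exists.

Let $S$ be a {\it numerical semigroup} (n.s.), that is, a subset of
$\mathbb N$ that contains $0$ and all large integers and is closed
under addition. Its {\it Frobenius number} is $f(S)$, its {\it maximal
ideal} is $M(S)=S\setminus\{0\}$, and its {\it standard canonical
ideal} is $K(S)=\{x\in\mathbb Z:\ f(S)-x\notin S\}$. An {\it ideal} of
$S$ is a nonempty set $E\subseteq S$ with $E+S\subseteq E$; it contains
all large integers, and $f(E)\geq f(S)$.

An integer $y\notin S$ is a {\it gap of the second type} if
$f(S)-y\notin S$, and a {\it pseudo-Frobenius number} if
$y+M(S)\subseteq S$. The {\it type} $t(S)$ counts the pseudo-Frobenius
numbers. We call $S$ {\it almost symmetric} if every gap of the second
type is a pseudo-Frobenius number.

\begin{lem}[{\cite[Hilfssatz 5]{J}}]\label{reflection}
If $I\subseteq\mathbb Z$ and $I+S\subseteq I$, then
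$$K(S)-I=\{x\in\mathbb Z:\ f(S)-x\notin I\}.$$
\end{lem}

\begin{proof}
The inclusion $x+I\subseteq K(S)$ says that $f(S)-x-i\notin S$ for all
$i\in I$, that is, $f(S)-x\notin I+S=I$.
\end{proof}

\begin{lem}[{cf. \cite[Corollary 2.2.2]{Si}}]\label{pairs}
A n.s. $T$ with Frobenius number $F$ is almost symmetric if and only if
\begin{equation}\label{test}
u+v-F\notin M(T)\quad\text{for all } u,v\in\mathbb Z\setminus T.
\end{equation}
\end{lem}

\begin{proof}
By definition, $T$ fails to be almost symmetric exactly when there are
$y\in\mathbb Z$ and $m\in M(T)$ such that $y$, $F-y$ and $y+m$ all lie
outside $T$. The requirement $y\notin T$ can be dropped, as it follows
from $y+m\notin T$. Now substitute $u=F-y$ and $v=y+m$, so that
$m=u+v-F$.
\end{proof}

\section{The numerical duplication and the set $K-\widetilde E$}

From now on $S$ is a n.s., $E$ is an ideal of $S$ (possibly $S$ itself)
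and $b\in S$ is odd. We abbreviate $f=f(S)$, $M=M(S)$, $K=K(S)$, and we
set
$$e=f(E)-f,\qquad \widetilde E=E-e,\qquad D=K-\widetilde E.$$
The {\it numerical duplication} is
$$T=\du=\{2s:\ s\in S\}\cup\{2t+b:\ t\in E\}.$$
It is a n.s., because $E+S\subseteq E$ and $E+E+b\subseteq S$. The
largest even and odd integers outside $T$ are $2f$ and $2f(E)+b$, so
its Frobenius number is the odd integer $F=2f(E)+b$.

Lemma \ref{reflection} gives
\begin{equation}\label{D}
x\in D\iff f-x\notin\widetilde E\iff f(E)-x\notin E.
\end{equation}
Since $F-2x=2(f(E)-x)+b$, for every $x\in\mathbb Z$ we have
\begin{equation}\label{T}
2x\notin T\iff x\notin S,\qquad\quad F-2x\notin T\iff x\in D.
\end{equation}

\begin{lem}\label{conditions}
With the above notation:
\begin{description}
\item[(1)] $K-\widetilde E$ is a n.s. if and only if $D+D\subseteq D$;
\item[(2)] $K-(M-M)\subseteq\widetilde E\subseteq K$ if and only if
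$D+M\subseteq S$.
\end{description}
\end{lem}

\begin{proof}
By \eqref{D}, $D$ contains $0$ and all large integers, and no negative
integer. This proves (1).

The inclusion $\widetilde E\subseteq K$ always holds, since it means
$0\in D$. By Lemma \ref{reflection} and \eqref{D},
$$K-(M-M)=\{f-x:\ x\notin M-M\},\qquad
\widetilde E=\{f-x:\ x\notin D\}.$$
So the other inclusion in (2) means $D\subseteq M-M$, that is,
$D+M\subseteq M$. This is the same as $D+M\subseteq S$, because the
elements of $D+M$ are positive.
\end{proof}

\section{Almost symmetric duplications}

We can now prove the theorem of D'Anna and Strazzanti.

\begin{thm}\label{main}
For every n.s. $S$, every ideal $E$ of $S$ and every odd $b\in S$, the
following are equivalent:
\begin{description}
\item[(i)] $\du$ is almost symmetric;
\item[(ii)] $K-(M-M)\subseteq\widetilde E\subseteq K$ and
$K-\widetilde E$ is a numerical semigroup.
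\end{description}
\end{thm}

\begin{proof}
By Lemma \ref{pairs}, (i) is equivalent to \eqref{test}. It is enough
to require \eqref{test} for $u$ odd. Indeed, if two even integers $u,v$
violate it, then $u+v-F=2t+b$ with $t\in E$, and the pair $u+b,v$
violates it too: $u+b\notin T$ because $u/2\notin S\supseteq E$, and
$(u+b)+v-F=2(t+b)\in M(T)$. So if some pair violates \eqref{test}, then
so does a pair with an odd member, which by symmetry we may call $u$.

By \eqref{T}, we thus have $u=F-2x$ with $x\in D$, and either $v=2y$
with $y\notin S$ or $v=F-2y$ with $y\in D$. Accordingly, $u+v-F$ equals
$2(y-x)$ or the odd number $F-2(x+y)$. By \eqref{T} again, (i) is
equivalent to the two conditions
$$
\begin{array}{lll}
y-x\notin M & \text{for all } x\in D,\ y\notin S,
  & \text{that is, } D+M\subseteq S;\\[2pt]
x+y\in D & \text{for all } x\in D,\ y\in D,
  & \text{that is, } D+D\subseteq D.
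\end{array}
$$
By Lemma \ref{conditions}, this is (ii).
\end{proof}

\begin{ex}
As in \cite{DS}, take $S=\{0,5,\rightarrow\}$,
$E=\{5,8,10,\rightarrow\}$ and $b=5$, where the arrow stands for all
larger integers. Then $F=23$ and $D=\{0,2,3,5,\rightarrow\}$. Here
$2\in D$ but $2+2\notin D$, so the proof points to the gaps
$u=v=F-4=19$. Indeed $u+v-F=15=2\cdot5+b\in M(T)$, and $T$ is not
almost symmetric.
\end{ex}

The following part of \cite[Proposition 4.8]{DS} can also be read off
from \eqref{T}.

\begin{cor}\label{type}
If $\du$ is almost symmetric, then
$$t(\du)=2|(K-\widetilde E)\setminus S|+1\leq 2t(S)+1.$$
\end{cor}

\begin{proof}
A pseudo-Frobenius number $y\neq F$ of $T$ is a gap of the second type,
since $F-y\in M(T)$ would give $F\in T$. As $T$ is almost symmetric,
its pseudo-Frobenius numbers are therefore $F$ and the gaps of the
second type. By \eqref{T}, the latter are the integers $2x$ and $F-2x$
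with $x\in D\setminus S$, which gives the equality. The inequality
holds because $D+M\subseteq S$, so every element of $D\setminus S$ is a
pseudo-Frobenius number of $S$.
\end{proof}

\begin{rem}
The same argument explains the additional condition in
\cite[Theorem 3.7]{St}. Replace the hypothesis $E\subseteq S$ by
$E\subseteq\mathbb Z$, $E+E+b\subseteq S$ and $2f(E)+b>2f$. Section 2
remains valid, and in the proof of Theorem \ref{main} only the shift by
$b$ is lost. So we must also test the even pairs $u=2(f-k)$, $v=2y$,
with $k\in K$ and $y\notin S$. For these $u+v-F=2(y-k-e-b)+b$, which
lies outside $T$ exactly when $y\notin b+e+k+E$. Hence $T$ is almost
symmetric if and only if (ii) holds and $b+e+K+E\subseteq S$. Here $S$
can be replaced by $M$, as in \cite{St}, because
$2(b+e+k+t)=(2t+b)+(F-2f)+2k>0$ for all $k\in K$ and $t\in E$.
\end{rem}

\end{document}
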